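\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}

\title{On the class sizes of solvable and non-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any $\eps>0$, we construct a non-solvable group and a metabelian group of the same finite order such that, for every $m$, their numbers of conjugacy classes of size $m$ agree up to a factor $1+\eps$. This gives a negative answer to the approximate form of a question of A.~R.~Camina and R.~D.~Camina. The exact form remains open.

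It was previously known that the set of class sizes does not determine solvability, with no control on the multiplicities. Our main tool is a density theorem for the generating polynomials of the class sizes of metabelian groups, which we prove by means of central products and the Stone--Weierstrass theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The \emph{index} of $g\in G$ is the size of its conjugacy class. We write $w_G(m)$ for the number of conjugacy classes of $G$ of size $m$.

Class sizes have been used to detect structure since the beginnings of group theory. Sylow showed in $1872$ that a non-trivial group whose class sizes are all powers of one prime has non-trivial centre. Burnside proved in $1904$ that a non-abelian simple group has no class of prime power size greater than $1$. Much later, Cossey, Hawkes and Mann \cite{CHM} showed that the function $w_G$ determines whether $G$ is nilpotent. The corresponding problem for solvability is posed in the survey of Camina and Camina.

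\begin{question}[{\cite[Question 2(i)]{CC11}}]\label{ques}
Does the function $w_G$ determine whether $G$ is solvable?
\end{question}

We prove that the answer is negative if $w_G$ is known only up to a fixed relative error, however small.

\begin{theorem}\label{main1}
Let $\eps>0$. There exist a non-solvable finite group $G$, a metabelian group $H$ and an integer $n$ with the following properties.
\begin{enumerate}
\item $|G|=|H|$.
\item For both groups, the class sizes are precisely the divisors of $n$.
\item For every divisor $m$ of $n$,
\[
(1+\eps)^{-1}<\frac{w_G(m)}{w_H(m)}<1+\eps .
\]
\end{enumerate}
\end{theorem}

The estimate holds for each class size separately, including those attained by a tiny proportion of the elements. It follows that $\sum_m\psi(m)w_G(m)$ and $\sum_m\psi(m)w_H(m)$ agree up to a factor $1+\eps$ for all non-negative weights $\psi$ at once. This covers the number of classes, the order of the centre, all moments of the class sizes, and the numbers of elements whose index involves only prescribed primes.

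We emphasise that Theorem \ref{main1} does not settle Question \ref{ques}, since we do not obtain $w_G=w_H$. It shows that any criterion for solvability in terms of $w_G$ would have to depend on the exact values of the multiplicities.

Theorem \ref{main1} comes from a more general result. Let $n_0$ be the least common multiple of the class sizes of a finite group $K$. We call $K$ \emph{rectangular} if every divisor $m$ of $n_0$ with $\gcd(m,n_0/m)=1$ is a class size of $K$.

\begin{theorem}\label{main2}
Let $K$ be a rectangular group and $\eps>0$. Then there exist metabelian groups $A$ and $H$ and an integer $n$ such that \textnormal{(1)--(3)} hold with $G=K\times A$.
\end{theorem}

\subsection{Progress on recognising groups from their class sizes}
Most of the literature concerns the set of class sizes, that is, the support of $w_G$. Camina and Camina \cite{CC06} showed that this set does not determine nilpotency, and Zhou \cite{Zhou} and Zeng \cite{Zeng} have since given examples with trivial centre. The closest earlier result to ours is that of Navarro \cite{Nav}, who found a solvable and a non-solvable group with the same set of class sizes. For positive results that use the multiplicities, we refer to \cite{CHM} and to Mattarei \cite{Mat}.

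For element orders the analogue of Question \ref{ques} is a problem of Thompson. It was answered negatively by Piwek \cite{Piw}, and a smaller example was found by M\"uller \cite{Mul}. Like Navarro and Piwek, we use direct products to make the problem multiplicative. For groups of bounded exponent, the numbers of elements of each order form a vector of bounded length. The number of class sizes, on the other hand, grows with every non-abelian direct factor, so here we have to work in a space of functions.

\begin{remark}
The divisors of $n$ are also the class sizes of a nilpotent group. Hence property (2) gives a negative answer to \cite[Question 4(i)]{CC11}, which asks whether a group with the same set of class sizes as a nilpotent group must be solvable. The main work in this paper lies in property (3).
\end{remark}

\subsection{Application of the Stone--Weierstrass theorem}
We encode $w_G$ in a polynomial $\Phi_G$ with one variable for each prime. By a theorem of P\'olya, it suffices to approximate the values of $\log\Phi_K$ on a compact cube, since one further direct factor converts this into an approximation of every coefficient.

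The difficulty is that direct products supply only integer combinations of the functions $\log\Phi_A$, and these functions are not small. We overcome this with central products. They produce arbitrarily small combinations whose leading terms are multiplicative, and the Stone--Weierstrass theorem then applies. This works away from finitely many points of the cube, which we treat separately.

\subsection*{Notation}
All groups are finite. We write $v_p(m)$ for the exponent of the prime $p$ in $m$. We denote by $E_p$ a non-abelian group of order $p^3$. If $h$ acts on an abelian group $V$, then $V^h$ is the subgroup of fixed points and $V_h=V/(h-1)V$.

\section{Index polynomials}\label{sec:poly}

Fix a finite set $\pi$ of at least two primes. A $\pi$-group is a group whose order involves only primes in $\pi$. Let $\y=(y_p)_{p\in\pi}$, and put $[m]=\prod_{p\in\pi}y_p^{v_p(m)}$. The \emph{index polynomial} of a $\pi$-group $G$ is
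\begin{equation}\label{defPhi}
\Phi_G(\y)=\frac1{|G|}\sum_{g\in G}\big[\,|g^G|\,\big]=\sum_m\frac{m\,w_G(m)}{|G|}\,[m].
\end{equation}
We have $\Phi_G(\mathbf 1)=1$ and $\Phi_{G\times G'}=\Phi_G\Phi_{G'}$, and $\Phi_G=1$ if $G$ is abelian. For example,
\begin{equation}\label{alpha}
\Phi_{E_p}=\alpha_p:=p^{-2}+(1-p^{-2})y_p .
\end{equation}

Let $\Omega=[0,\infty]^\pi$, and let $C(\Omega)$ be the space of continuous real functions on $\Omega$ with the uniform norm. Given $\dd=(d_p)$ and a polynomial $f=\sum c_{\mathbf a}\y^{\mathbf a}$ of degree at most $d_p$ in each $y_p$, we set
\begin{equation}\label{flat}
f^\flat=\frac{f}{\prod_p(1+y_p)^{d_p}}=\sum_{\mathbf a}c_{\mathbf a}\prod_p s_p^{a_p}(1-s_p)^{d_p-a_p},\qquad s_p=\frac{y_p}{1+y_p}.
\end{equation}
Then $f^\flat\in C(\Omega)$. If all $c_{\mathbf a}\geq0$, then $f^\flat$ is positive on $\Omega$ if and only if the monomial $\prod_{p\in I}y_p^{d_p}$ occurs in $f$ for every $I\subseteq\pi$. Hence a $\pi$-group $G$ is rectangular if and only if $\Phi_G/\prod_p(1+y_p)^{d_p}$ extends to a positive continuous function on $\Omega$ for some $\dd$. We call $\dd$ the \emph{degree} of $G$. Direct products of rectangular groups are rectangular, and their degrees add.

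\begin{definition}
We let $\Lambda$ be the closure in $C(\Omega)$ of the set of functions $\log(\Phi_B/\Phi_A)$, where $A$ and $B$ are rectangular metabelian $\pi$-groups of the same degree.
\end{definition}

Thus $\Lambda$ is a closed additive subgroup of $C(\Omega)$. Our main technical result determines it, and is proved in Sections \ref{sec:central} and \ref{sec:final}.

\begin{theorem}\label{density}
We have $\Lambda=\{F\in C(\Omega):F(\mathbf 1)=0\}$.
\end{theorem}

We also need one non-solvable group, which we construct in Section \ref{sec:example}.

\begin{proposition}\label{example}
There exists a rectangular group with quotient $\mathrm{PSL}_2(7)$.
\end{proposition}

The last ingredient is the theorem of P\'olya \cite{Pol} for a product of intervals. We include the proof.

\begin{lemma}\label{polya}
Let $f$ be a real polynomial of degree at most $d_p$ in each $y_p$, and suppose $f^\flat>0$ on $\Omega$. Then for all sufficiently large $N$, the coefficient of $\y^{\mathbf b}$ in $f\prod_p\alpha_p^N$ is positive whenever $0\leq b_p\leq d_p+N$ for all $p$.
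\end{lemma}

\begin{proof}
Rescaling the variables preserves the hypothesis, so we may replace $\alpha_p$ by $1+y_p$. Write $(x)_j=x(x-1)\cdots(x-j+1)$. For $0\leq a\leq d$ and $0\leq b\leq N+d$, the coefficient of $y^b$ in $y^a(1+y)^N$ is
\[
\binom{N+d}{b}\frac{(b)_a\,(N+d-b)_{d-a}}{(N+d)_d}=\binom{N+d}{b}\Big(s^a(1-s)^{d-a}+O_d(N^{-1})\Big),
\]
where $s=b/(N+d)$. By (\ref{flat}), the coefficient in question is therefore a positive multiple of $f^\flat(\y)+O_f(N^{-1})$ for some $\y\in\Omega$. The result follows from the compactness of $\Omega$.
\end{proof}

These results combine to give our main theorems.

\begin{proof}[Proof of Theorem \ref{main2}]
Choose $\pi$ so that $K$ is a $\pi$-group. If $K$ has degree $(k_p)$, then so does $B_0=\prod_pE_p^{k_p}$. Hence $\log(\Phi_K/\Phi_{B_0})$ lies in $C(\Omega)$ and vanishes at $\mathbf 1$. By Theorem \ref{density} there are rectangular metabelian $\pi$-groups $A_1$ and $B_1$ of the same degree such that
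\[
f=\Phi_{K\times A_1}\quad\text{and}\quad f'=\Phi_{B_0\times B_1}
\]
satisfy $|\log(f/f')|<\log(1+\eps)$ on $\Omega$. Let $\dd$ be the common degree of these two groups. Then Lemma \ref{polya} applies to both $(1+\eps)f-f'$ and $(1+\eps)f'-f$.

Take $N$ sufficiently large, and put
\[
G_0=K\times A_1\times\prod_pE_p^N,\qquad H_0=B_0\times B_1\times\prod_pE_p^N,\qquad n=\prod_pp^{d_p+N}.
\]
All class sizes of $G_0$ and $H_0$ divide $n$. For $m\mid n$, let $c$ and $c'$ be the coefficients of $[m]$ in $\Phi_{G_0}$ and $\Phi_{H_0}$. We have $(1+\eps)c>c'\geq0$ and $(1+\eps)c'>c\geq0$, so in particular $c,c'>0$.

Finally, let $G$ be the direct product of $G_0$ with a cyclic group of order $|H_0|$, and let $H$ be the direct product of $H_0$ with a cyclic group of order $|G_0|$. This leaves the index polynomials unchanged and makes $|G|=|H|$. The theorem now follows from (\ref{defPhi}).
\end{proof}

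\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{main2} to the group in Proposition \ref{example}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We begin with a standard formula.

\begin{lemma}\label{cent}
Let $G=V\rtimes Y$ with $V$ abelian. Let $v\in V$ and $h\in Y$, and let $\bar v$ be the image of $v$ in $V_h$. Then
\[
|C_G(vh)|=|V^h|\cdot|\mathrm{Stab}_{C_Y(h)}(\bar v)|.
\]
\end{lemma}

\begin{proof}
For $u\in V$ and $k\in Y$, the element $uk$ commutes with $vh$ if and only if $k\in C_Y(h)$ and $(h-1)u=(k-1)v$. For such $k$, this equation has $|V^h|$ solutions $u$ if $k$ fixes $\bar v$, and none otherwise.
\end{proof}

For a prime $q$ we define
\[
P_q=Q_q\rtimes\langle\gamma_q\rangle,\qquad Q_q=\FF_q^4,
\]
where $\gamma_q$ has order $q^2$ and acts by $(x_1,x_2,x_3,x_4)\mapsto(x_1+x_2,x_2,x_3+x_4,x_4)$. Then $|P_q|=q^6$, the element $\gamma_q^q$ is central, and $C_{Q_q}(\gamma_q)$ has order $q^2$.

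The subgroup $M_q=Q_q\langle\gamma_q^q\rangle$ is abelian of index $q$. In each coset of $Q_q$ in $M_q$, a proportion $q^{-2}$ of the elements are central in $P_q$, and the others have centraliser $M_q$. Every element outside $M_q$ has index $q^2$.

\begin{lemma}\label{lower}
Let $G=V\rtimes(Y\times P_q)$, where $V$ is abelian and $Q_q$ acts trivially on $V$. Then $q^4$ divides $|C_G(g)|$ for every $g\in G$.
\end{lemma}

\begin{proof}
If the $P_q$-component of $g$ lies in $M_q$, then $Q_q$ centralises $g$. Otherwise $g$ generates $P_q/Q_q$. In that case $C_G(g)$ maps onto this group of order $q^2$, and the kernel contains $C_{Q_q}(\gamma_q)$.
\end{proof}

We now build a family of rectangular groups, in the spirit of the non-nilpotent examples in \cite{CC06}. Fix $k\geq1$ such that $r^k\equiv1\pmod{q^2}$ for all distinct $q,r\in\pi$. Let $r\in\pi$, let $I\subseteq\pi\setminus\{r\}$ be non-empty, and let $N>1$ be a power of $r^k$. Put $P_I=\prod_{q\in I}P_q$ and $Q_I=\prod_{q\in I}Q_q$.

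The cyclic group $P_I/Q_I$ embeds in $\FF_N^\times$, and we let it act on $\FF_N$ by multiplication. If $|I|=1$, we put $V_0=0$. Otherwise we put $V_0=\bigoplus_{q\in I}\FF_{r^k}$, where $P_I$ acts on the $q$-th summand through an embedding of $P_q/Q_q$ in $\FF_{r^k}^\times$. We define
\[
S(I,N)=(\FF_N\oplus V_0)\rtimes P_I .
\]

\begin{lemma}\label{blocks}
The group $S(I,N)$ is metabelian and rectangular. Its degree is $2$ at each $q\in I$, $v_r(N|V_0|)$ at $r$, and $0$ elsewhere.
\end{lemma}

\begin{proof}
Let $V=\FF_N\oplus V_0$. The subgroup $V\times Q_I$ is abelian and normal, with cyclic quotient. By Lemma \ref{lower}, every index divides $|V|\prod_{q\in I}q^2$.

Let $J\subseteq I$. There is a vector in $V$ with stabiliser $\prod_{q\in J}Q_q\times\prod_{q\in I\setminus J}P_q$, and it has index $\prod_{q\in J}q^2$. The element $\prod_{q\in J}\gamma_q\prod_{q\in I\setminus J}\gamma_q^q$ fixes no non-zero vector, so it has index $|V|\prod_{q\in J}q^2$.
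\end{proof}

\section{A non-solvable rectangular group: Proof of Proposition \ref{example}}\label{sec:example}

Let $X=\mathrm{PSL}_2(7)$. It has order $168$, and it has subgroups of orders $21$ and $24$. Let $C=\langle c\rangle$ and $D=\langle e\rangle$ be cyclic of orders $196$ and $2$. We put
\[
P=P_2\times P_7,\quad Q=Q_2\times Q_7,\quad Y=X\times P\times C\times D,\quad A=(P/Q)\times C\times D .
\]
Then $A$ is abelian of order $2\cdot196^2$ and exponent $196$, and $Y/Q=X\times A$.

We use the following modules over $\FF_3$, each inflated to $Y$.
\begin{itemize}
\item $W$ is the permutation module of $X$ on the eight points of $\mathbb P^1(\FF_7)$.
\item For $j\in\{4,7,49\}$, $T_j$ is the $C$-module on which $c$ acts by the companion matrix of the $j$-th cyclotomic polynomial.
\item $L$ is the one-dimensional module on which $e$ acts by $-1$ and $c$ acts trivially.
\item $L'$ is the one-dimensional module on which both $e$ and $c$ act by $-1$.
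\end{itemize}
We define $K=V\rtimes Y$, where
\[
V=\FF_3A\oplus(\FF_3C)^{12}\oplus(L')^{11}\oplus(W\otimes L)^3\oplus(W\otimes T_7)\oplus(\FF_3X\otimes T_4)\oplus(\FF_3X\otimes T_{49}).
\]

Let $h=(x,s,c',e^i)\in Y$ with $i\in\{0,1\}$, and suppose that $c'$ generates $C$. The first two summands contribute $392+12=404$ to $\dim V^h$. Write $\dim V^h=404+\rho_i$. The remaining summands contribute as follows.
\begin{itemize}
\item The summand $(L')^{11}$ contributes $11i$.
\item The summand $(W\otimes L)^3$ contributes three times the number of cycles of $x$ on $\mathbb P^1(\FF_7)$ if $i=0$, and three times the number of cycles of even length if $i=1$.
\item The summand $W\otimes T_7$ contributes $6$ if $x$ has order $7$, and nothing otherwise.
\item The summand $\FF_3X\otimes T_4$ contributes $84$ if $x$ has order $4$, and nothing otherwise.
\item The last summand contributes nothing.
\end{itemize}
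We obtain the following table.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{order of }x&1&2&3&4&7\\ \hline
|C_X(x)|&168&8&3&4&7\\ \hline
\text{cycle type}&1^8&2^4&1^23^2&4^2&1^17^1\\ \hline
\rho_0&24&12&12&90&12\\ \hline
\rho_1&11&23&11&101&17\\ \hline
\end{array}
\]

\begin{lemma}\label{defect}
The order of every element centraliser in $K$ is divisible by $2^4\,3^{416}\,7^4$.
\end{lemma}

\begin{proof}
The primes $2$ and $7$ are covered by Lemma \ref{lower}. Consider $vh$ with $v\in V$ and $h=(x,s,c',e^i)$. If $c'$ does not generate $C$, then the first two summands already give $\dim V^h\geq392+24=416$.

If $c'$ generates $C$, the table gives $\dim V^h\geq416$ except in two cases, where $\dim V^h=415$. In the first case $x$ has order $3$, and then $h$ is an element of order divisible by $3$ which fixes $\bar v$. In the second case $x=1$ and $i=1$. Then $V_h$ comes from the first three summands, so $X$ fixes $\bar v$. In both cases Lemma \ref{cent} supplies the missing factor $3$.
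\end{proof}

It remains to attain these bounds in all combinations. For $J\subseteq\{2,3,7\}$, we need an element whose centraliser order has the $q$-part given in Lemma \ref{defect} for $q\in J$, and the same $q$-part as $|K|$ for $q\notin J$. For $J=\varnothing$ we take the identity. Otherwise put $I=J\setminus\{3\}$. Let $A_{I'}$ be the product of the Sylow $q$-subgroups of $A$ with $q\notin I$. For a subgroup $B$, we write $\widehat B$ for the sum of its elements in the group algebra.

Suppose first that $3\notin J$. Let $X_I\leq X$ have order $21$, $24$ or $3$, according as $I=\{2\}$, $\{7\}$ or $\{2,7\}$. Choose a non-zero vector $\tau$ in $T_4$ if $2\in I$, and in $T_{49}$ otherwise. Then $A_{I'}$ fixes $\tau$, and so
\[
v=\widehat{A_{I'}}+\widehat{X_I}\otimes\tau\in V
\]
has stabiliser $X_I\times A_{I'}$ in $X\times A$. Hence $|C_K(v)|=|V|\,|X_I|\,|Q|\,|A_{I'}|$, as required.

Now suppose that $3\in J$. Let $s=\prod_{q\in I}\gamma_q$ and $h=(x,s,c,e^i)$, where $x$ and $i$ are chosen as follows.
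\[
\begin{array}{|c|c|c|c|c|}
\hline
I&\varnothing&\{2\}&\{7\}&\{2,7\}\\ \hline
\text{order of }x&1&7&2&3\\ \hline
i&1&0&0&1\\ \hline
\end{array}
\]
In each case the $3$-part of $|V^h|\,|C_X(x)|$ is $3^{416}$. For $q\in\{2,7\}$, the group $C_X(x)$ has order prime to $q$ if $q\in I$, and contains a Sylow $q$-subgroup of $X$ if $q\notin I$.

Let $a\in A$ be the image of $h$, which has order $196$. Put $B=\langle a\rangle A_{I'}$ and $v=\widehat B\in\FF_3A$. The image of $v$ in $(\FF_3A)_h=\FF_3[A/\langle a\rangle]$ is non-zero, and its stabiliser in $A$ is $B$. The group $C_Y(h)$ maps onto $A$ with kernel $C_X(x)\times C_Q(s)$. Hence Lemma \ref{cent} gives
\[
|C_K(vh)|=|V^h|\,|C_X(x)|\,|C_Q(s)|\,|B|.
\]
For $q\in I$, the last two factors each have $q$-part $q^2$. For $q\in\{2,7\}\setminus I$, they have the same $q$-parts as $|Q|$ and $|A|$. Thus $vh$ is as required, and $K$ is rectangular. \qed

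\section{Central products}\label{sec:central}

In this section we prove the following part of Theorem \ref{density}.

\begin{proposition}\label{ideal}
The group $\Lambda$ contains every $F\in C(\Omega)$ which vanishes on $\{0,1\}^\pi$.
\end{proposition}

Fix $q\in\pi$, and write $y=y_q$. We consider $\pi$-groups $T$ with a distinguished central subgroup $Z$, identified with $\FF_q$, and we put $\overline T=T/Z$. For $g\in T$, the map $\bar u\mapsto[g,u]$ is a homomorphism $C_{\overline T}(\bar g)\to Z$. As in the theory of projective representations, we call $\bar g$ \emph{regular} if this homomorphism is trivial.

The index of $g$ equals that of $\bar g$ if $\bar g$ is regular, and is $q$ times as large otherwise. Let $\Phi_T^{\mathrm{reg}}$ be the contribution of the regular elements to $\Phi_{\overline T}$, and put $t_T=\Phi_T^{\mathrm{reg}}/\Phi_{\overline T}$. Then
\begin{equation}\label{Lformula}
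\Phi_T=\Phi_{\overline T}\cdot\ell(t_T),\qquad\text{where }\ell(t)=y+(1-y)t .
\end{equation}
If $\overline T$ is rectangular, then $t_T$ extends to a continuous function $\Omega\to[0,1]$.

\begin{definition}
We let $\mathcal T$ be the set of those functions $t_T$ for which $T$ is metabelian, $\overline T$ is rectangular, and $t_T$ is positive on the face $y=0$ of $\Omega$.
\end{definition}

Taking $T=Z$ shows that $1\in\mathcal T$. Taking $T=E_q$ shows that the constant $a=q^{-2}$ lies in $\mathcal T$.

\begin{lemma}\label{semigroup}
The set $\mathcal T$ is closed under multiplication. If $t,t'\in\mathcal T$ are at most $q^{-2}$ on $\Omega$, then $\log(\ell(t)/\ell(t'))\in\Lambda$.
\end{lemma}

\begin{proof}
Let $T$ be the central product of $T_1$ and $T_2$ over $Z$. It is metabelian if $T_1$ and $T_2$ are, and $\overline T=\overline{T_1}\times\overline{T_2}$. A pair $(\bar g_1,\bar g_2)$ is regular if and only if both components are. Hence $t_T=t_{T_1}t_{T_2}$.

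Next let $t=t_T$ and $t'=t_{T'}$ be as in the statement. The function
\[
\frac{\ell(t)}{1+y}=\frac{y}{1+y}(1-t)+\frac{t}{1+y}
\]
is continuous and positive on $\Omega$, and the same holds for $t'$. By (\ref{Lformula}), the metabelian groups $T\times\overline{T'}$ and $T'\times\overline T$ are rectangular of the same degree. The ratio of their index polynomials is $\ell(t)/\ell(t')$.
\end{proof}

\begin{lemma}\label{separate}
There exist functions $b$ and $c_p$, for $p\in\pi\setminus\{q\}$, in $\mathcal T$ with the following properties.
\begin{enumerate}
\item They all equal $1/q$ on the face $y=0$.
\item The function $b$ is a rational function of $y$ alone, and is strictly decreasing on $[0,\infty]$.
\item The function $c_p$ depends only on $y$ and $y_p$. For each $y\in(0,\infty]$ it is strictly decreasing in $y_p\in[0,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a $\pi$-group with a surjective homomorphism $\lambda:S\to\FF_q$. Put $T=\FF_q^2\rtimes S$, where $s$ acts by $(z,u)\mapsto(z+\lambda(s)u,u)$, and put $Z=\FF_q\times\{0\}$. Then $\overline T=\FF_q\times S$, so $\Phi_{\overline T}=\Phi_S$.

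For commuting $s,s'\in S$, lifts of $(u,s)$ and $(u',s')$ commute if and only if $\lambda(s)u'=\lambda(s')u$. Hence $(u,s)$ is regular if and only if $\lambda(s)=0$ and either $u=0$ or $C_S(s)\leq\ker\lambda$. Therefore
\[
\Phi_T^{\mathrm{reg}}=\frac1{|S|}\sum_{s\in\ker\lambda}\theta(s)\big[\,|s^S|\,\big],\qquad
\theta(s)=\begin{cases}1&\text{if }C_S(s)\leq\ker\lambda,\\ 1/q&\text{otherwise.}\end{cases}
\]

First take $S=E_q$, with any $\lambda$. Then $T$ has class $2$. The kernel of $\lambda$ consists of $q$ central elements and $q^2-q$ elements whose centraliser is $\ker\lambda$. We obtain
\[
b:=t_T=\frac{1+(q^2-q)y}{q\,(1+(q^2-1)y)},
\]
which has the stated properties.

Next take $S=S(\{q\},N)=\FF_N\rtimes P_q$ with $N=p^k$, and let $\lambda$ have kernel $\FF_N\rtimes M_q$. Then $T$ is metabelian, because $\FF_q^2\times\FF_N\times Q_q$ is an abelian normal subgroup with cyclic quotient. We use Lemma \ref{cent} to list the elements $vh$ of $S$.
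\begin{itemize}
\item If $h\in Q_q$ and $v\neq0$, the index is $q^2$ and $\theta=1$.
\item If $h\in Q_q$ and $v=0$, the index is that of $h$ in $P_q$.
\item If $h\notin Q_q$, the element is conjugate to $h$, and its index is $N$ times that of $h$ in $P_q$.
\end{itemize}
In the last two cases, for $h\in M_q$, we have $\theta=1/q$ if $h$ is central in $P_q$, and $\theta=1$ otherwise. Write $\alpha=\alpha_q$ and $\beta=q^{-3}+(1-q^{-2})y$. It follows that
\[
c_p:=t_T=\frac{\beta+(N-1)y^2+N(q-1)\beta\,y_p^k}{\alpha+(N-1)y^2+N(q-1)(\alpha+qy^2)\,y_p^k}.
\]
This equals $1/q$ when $y=0$. For $0<y<\infty$ it is a fractional linear function of $y_p^k$. Since $\beta<\alpha$, its values at $y_p=0$ and $y_p=\infty$ satisfy
\[
\frac{\beta+(N-1)y^2}{\alpha+(N-1)y^2}\geq\frac\beta\alpha>\frac{\beta}{\alpha+qy^2},
\]
so it is strictly decreasing. For $y=\infty$ it equals $(N-1)/(N-1+Nq(q-1)y_p^k)$, which is also strictly decreasing.
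\end{proof}

Let us define
\[
\kappa=\frac{1-y}{y}\qquad\text{and}\qquad\omega=\kappa\,(a-b^2)^2 .
\]
The rational function $a-b^2$ vanishes on $[0,\infty]$ only at $y=0$. Hence $\omega$ is continuous on $[0,\infty]$, and its zeros are precisely $y=0$ and $y=1$.

\begin{lemma}\label{small}
For every $\sigma\in\mathcal T$ and $\mu\in\RR$ we have $\mu\,\omega\sigma\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\eta=q^{-2j}$ with $j\geq1$. By Lemma \ref{semigroup}, the function
\[
F_\eta=\log\frac{\ell(\eta\sigma a^2)\,\ell(\eta\sigma b^4)}{\ell(\eta\sigma ab^2)^2}
\]
lies in $\Lambda$. Suppose $0<y<\infty$. We have $\ell(t)=y(1+\kappa t)$, and for any $u$,
\[
(1+ua^2)(1+ub^4)-(1+uab^2)^2=u(a-b^2)^2 .
\]
Taking $u=\eta\kappa\sigma$ gives
\[
F_\eta=\log\left(1+\frac{\eta\,\omega\sigma}{R_\eta}\right),\qquad R_\eta=(1+\eta\kappa\sigma ab^2)^2 .
\]
Since $\kappa\geq-1$, we have $R_\eta\geq1/2$. Thus $F_\eta/\eta=\omega\sigma/R_\eta+O(\eta)$ uniformly.

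Let $0<\delta<1$. For $y\geq\delta$, the function $R_\eta$ tends uniformly to $1$ as $\eta\to0$. For $y<\delta$ we have $R_\eta\geq1$, so that $|\omega\sigma/R_\eta-\omega\sigma|\leq|\omega|$, and this is uniformly small when $\delta$ is small. By continuity, $F_\eta/\eta\to\omega\sigma$ uniformly on all of $\Omega$. Therefore $\lfloor\mu/\eta\rfloor F_\eta\to\mu\,\omega\sigma$, and the result follows since $\Lambda$ is a closed group.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ideal}]
Let $U_q=\{\y\in\Omega:y_q\neq0,1\}$. Suppose first that $F$ has compact support in $U_q$. Then $F/\omega$, extended by zero, is continuous and vanishes on the face $y_q=0$.

By Lemma \ref{separate}, the map $\Omega\to\RR^\pi$ with coordinates $b$ and $c_p$ collapses this face to a point and identifies no other points. Hence $F/\omega$ is a continuous function on the compact image of this map. By the Stone--Weierstrass theorem, it is a uniform limit of real polynomials in $b$ and the $c_p$. Every monomial in these functions lies in $\mathcal T$, so Lemma \ref{small} shows that $F\in\Lambda$.

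The open sets $U_q$, for $q\in\pi$, cover the complement of $\{0,1\}^\pi$. By a partition of unity, $\Lambda$ contains every continuous function whose support avoids $\{0,1\}^\pi$. These are dense among the continuous functions which vanish on $\{0,1\}^\pi$.
\end{proof}

\section{Proof of Theorem \ref{density}}\label{sec:final}

For $J\subseteq\pi$, let $\e_J\in\{0,1\}^\pi$ be the point with $y_p=0$ precisely for $p\in J$. Then $\e_\varnothing=\mathbf 1$, and $\Phi_G(\e_J)$ is the proportion of elements of $G$ whose index is divisible by no prime in $J$.

Let $\mathcal F$ be the space of real functions on the non-empty subsets of $\pi$. For non-empty $L\subseteq\pi$, let $\chi_L\in\mathcal F$ be the indicator function of the condition $L\subseteq J$. These functions form a basis of $\mathcal F$. We let $\mathcal E\subseteq\mathcal F$ be the closure of the set of functions $J\mapsto F(\e_J)$ with $F\in\Lambda$. It is a closed subgroup.

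\begin{lemma}\label{vertices}
We have $\mathcal E=\mathcal F$.
\end{lemma}

\begin{proof}
Let $r\in\pi$. An extraspecial group of order $r^5$ has index polynomial $r^{-4}+(1-r^{-4})y_r$. Comparing it with $E_r$ gives
\begin{equation}\label{extra}
(2\log r)\,\chi_{\{r\}}\in\mathcal E .
\end{equation}

Now let $I$ and $N$ be as in Section \ref{sec:prelim}. We evaluate $\Phi_{S(I,N)}(\e_J)$ using Lemma \ref{cent}. The index of $vh$ is prime to $r$ if and only if $h\in Q_I$. It is prime to $q\in I$ if and only if $P_q$ centralises $h$ and fixes $\bar v$.

If $h\notin Q_I$, the latter condition does not involve the $\FF_N$-component of $v$, since $(\FF_N)_h=0$. If $h\in Q_I$, it forces this component to vanish. Hence there are positive constants $a_J$ and $b_J$, independent of $N$, such that
\[
\Phi_{S(I,N)}(\e_J)=\begin{cases}
1&\text{if }r\notin J\text{ and }I\cap J=\varnothing,\\
|P_I:Q_I|^{-1}&\text{if }r\in J\text{ and }I\cap J=\varnothing,\\
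a_J+b_J/N&\text{if }r\notin J\text{ and }I\cap J\neq\varnothing,\\
b_J/N&\text{if }r\in J\text{ and }I\cap J\neq\varnothing.
\end{cases}
\]
The positivity follows by considering $h=\prod_{q\in I}\gamma_q^q$ and $h=1$.

By Lemma \ref{blocks}, the groups $S(I,N)\times E_r^k$ and $S(I,Nr^k)$ have the same degree. We take the logarithm of the ratio of their index polynomials and add $k$ times (\ref{extra}). This shows that $\mathcal E$ contains the function
\begin{equation}\label{key}
J\longmapsto\begin{cases}
0&\text{if }I\cap J=\varnothing,\\
k\log r&\text{if }I\cap J\neq\varnothing\text{ and }r\in J,\\[2pt]
\log\dfrac{a_J+b_J/N}{a_J+b_J/(Nr^k)}&\text{if }I\cap J\neq\varnothing\text{ and }r\notin J.
\end{cases}
\end{equation}

Let $\psi_I$ be the indicator function of the condition $I\cap J\neq\varnothing$. Letting $N\to\infty$ in (\ref{key}), we find that $(k\log r)\,\chi_{\{r\}}\psi_I\in\mathcal E$. If $|L|\geq2$ and $r\in L$, then inclusion--exclusion gives
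\[
\chi_L=\chi_{\{r\}}\sum_{\varnothing\neq I\subseteq L\setminus\{r\}}(-1)^{|I|+1}\psi_I .
\]
Hence $(k\log r)\chi_L\in\mathcal E$ for every $r\in L$. The logarithms of two distinct primes generate a dense subgroup of $\RR$, so $\RR\chi_L\subseteq\mathcal E$ whenever $|L|\geq2$. In other words, $\mathcal E$ contains every function which vanishes on all one-element sets.

Finally, let $q\in\pi$. Choose $r\neq q$ and take $I=\{q\}$. The function (\ref{key}) vanishes on every one-element set except $\{q\}$. Its value at $\{q\}$ is positive and tends to $0$ as $N\to\infty$. Thus $\mathcal E$ contains arbitrarily small non-zero multiples of $\chi_{\{q\}}$, and so $\RR\chi_{\{q\}}\subseteq\mathcal E$.
\end{proof}

\subsection{Final approximation}
Every element of $\Lambda$ vanishes at $\mathbf 1$. Conversely, let $F\in C(\Omega)$ satisfy $F(\mathbf 1)=0$, and let $\delta>0$. By Lemma \ref{vertices}, there exists $F_1\in\Lambda$ with $|F-F_1|<\delta$ on $\{0,1\}^\pi$. Put
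\[
F_2=\max\{-\delta,\min\{\delta,F-F_1\}\}.
\]
Then $F-F_1-F_2$ vanishes on $\{0,1\}^\pi$, so it lies in $\Lambda$ by Proposition \ref{ideal}. Hence $F-F_2\in\Lambda$, and $|F_2|\leq\delta$ on $\Omega$. Since $\delta$ is arbitrary and $\Lambda$ is closed, we conclude that $F\in\Lambda$. \qed

\begin{thebibliography}{99}

\bibitem{CC06} A. R. Camina and R. D. Camina, \emph{Recognising nilpotent groups}, J. Algebra \textbf{300} (2006), 16--24.

\bibitem{CC11} A. R. Camina and R. D. Camina, \emph{The influence of conjugacy class sizes on the structure of finite groups: a survey}, Asian-Eur. J. Math. \textbf{4} (2011), 559--588. Questions are numbered as in arXiv:1002.3960.

\bibitem{CHM} J. Cossey, T. Hawkes and A. Mann, \emph{A criterion for a group to be nilpotent}, Bull. London Math. Soc. \textbf{24} (1992), 267--270.

\bibitem{Mat} S. Mattarei, \emph{Retrieving information about a group from its character degrees or from its class sizes}, arXiv:math/0510306.

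\bibitem{Mul} P. M\"uller, \emph{A note about solvable and non-solvable finite groups of the same order type}, arXiv:2408.07732.

\bibitem{Nav} G. Navarro, \emph{The set of conjugacy class sizes of a finite group does not determine its solvability}, J. Algebra \textbf{411} (2014), 47--49.

\bibitem{Piw} P. Piwek, \emph{Solvable and nonsolvable finite groups of the same order type}, Algebra Number Theory \textbf{19} (2025), no. 8; arXiv:2403.02197.

\bibitem{Pol} G. P\'olya, \emph{\"Uber positive Darstellung von Polynomen}, Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.

\bibitem{Zeng} Y. Zeng, \emph{An infinite family of counterexamples to a question of Camina}, arXiv:2606.27053.

\bibitem{Zhou} W. Zhou, \emph{On groups with the same set of conjugacy class sizes as nilpotent groups}, as cited in \cite{Zeng}.

\end{thebibliography}

\end{document}
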